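# Reversibility of Poisson–Kirchhoff systems by doubling the box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyer, Casse, Enriquez and Singh proved that a Poisson–Kirchhoff system satisfying certain balance conditions does not explode, and that its law in any box is invariant under the half-turn. We give a short proof of both facts at once. One number measures the failure of the two properties. It at most doubles when the box is doubled, and for small boxes it is negligible compared with the area. The proof covers arbitrary finite weight measures and unbounded rates, and gives a necessary and sufficient condition.

## 1. Introduction

A Poisson–Kirchhoff system (PKS) is a random system of weighted lines that travel up or to the right, and may turn, split, merge, cross, appear and annihilate.

**Previous results.** The main result of Boyer, Casse, Enriquez and Singh [1] is that a PKS with Poisson boundary data, satisfying five balance conditions, is well defined and reversible. It is proved for weights with Lebesgue densities (Theorem 1 of [1]) and for integer weights (Theorem 2). A version for arbitrary weight measures is announced in [1, §3.3], with the proof omitted as much more technical.

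The proof in [1] first establishes existence for bounded rates. It then sorts all drawings by combinatorial skeleton and computes the dimension of each space of admissible weights. It writes down the density of an arbitrary drawing, shows that changes of parametrization have Jacobian ±1, and checks that the density is invariant. These steps are then adapted to the integer case. Finally, stationarity and a coupling remove the bound on the rates.

I know of no other proof of the full theorem. Cator and Groeneboom [2] had treated Hammersley's process by computing the adjoint of a generator, and Drillick and Lin [3] applied that method to the $t$-PNG model. Casse [4] proves further symmetries for systems without weights, taking their existence from [1].

**What is new.** We prove the full theorem from a doubling inequality (Lemma 2) and a computation for drawings with at most one node (Lemma 3). There are no skeletons, dimension counts or Jacobians, no density of a general drawing, and no separate proof of non-explosion. No result of [1] is used. The same argument covers arbitrary finite weight measures and gives a converse.

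The comparison of a node with its rotated image comes from the heuristic discussion in [1, §4]. Gluing locally reversible pieces is a familiar idea for lattice models; see [5, §4] and [6]. Here we glue *sub-probability* measures and keep track of the missing mass. This makes the local computation sufficient and also rules out explosion.

## 2. The model and the theorem

We write $|\mu|$ for the total mass of a measure $\mu$. All functions are measurable.

### The rules

The parameters of a PKS are:

- a constant $\lambda_0\ge0$ and rates $\lambda_V,\lambda_H,\tau_V,\tau_H:\mathbb R\to[0,\infty)$;
- a constant $p_0\in[0,1]$ and functions $p_V,p_H:\mathbb R\to[0,1]$ such that $p_\times(s):=1-p_V(s)-p_H(s)-p_0\mathbf 1_{s=0}\ge0$;
- a probability kernel $F$ on $\mathbb R$.

Fix also two finite measures $\nu_V,\nu_H$ on $\mathbb R$.

Let $\varnothing$ stand for an absent line. A *pair* is an element of $(\mathbb R\cup\{\varnothing\})^2$, listing a vertical weight and then a horizontal weight. Define the following laws on pairs:
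$$
O=\delta_{(\varnothing,\varnothing)},\qquad V_s=\delta_{(s,\varnothing)},\qquad H_s=\delta_{(\varnothing,s)},\qquad
\Phi_s=\text{law of }(s-T,T),\ \ T\sim F(s,\cdot).
$$
The rules of [1] are summarized by one kernel $k$ from incoming pairs to outgoing pairs:
$$
\begin{aligned}
k(\varnothing,\varnothing;\cdot)&=\lambda_0\Phi_0,\\
k(s,\varnothing;\cdot)&=\lambda_V(s)\Phi_s+\tau_V(s)H_s,\\
k(\varnothing,s;\cdot)&=\lambda_H(s)\Phi_s+\tau_H(s)V_s,\\
k(u,v;\cdot)&=p_V(s)V_s+p_H(s)H_s+p_0\mathbf 1_{s=0}\,O+p_\times(s)\Phi_s,\qquad s=u+v.
\end{aligned}
$$

In the box $[0,a]\times[0,b]$, vertical lines enter through the bottom side at the points of a Poisson process of intensity $dx\,\nu_V(ds)$. Horizontal lines enter through the left side with intensity $dy\,\nu_H(ds)$. Pairs of law $\Phi_0$ are created inside the box with intensity $\lambda_0\,dx\,dy$. The three Poisson processes are independent.

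Vertical lines move up and horizontal lines move right. The second and third rows of $k$ give the rates, per unit length, at which a line splits or turns. The total rates are
$$
r_V=\lambda_V+\tau_V,\qquad r_H=\lambda_H+\tau_H,\qquad\text{with } r_V(\varnothing)=r_H(\varnothing)=0 .
$$
The fourth row gives the law of the outcome when two lines meet.

A *node* is a point where a creation, split, turn or meeting occurs. Its *type* $(S,W;N,E)$ lists the weights of its south, west, north and east arms.

### Construction and Markov property

Take $x+y$ as time. The tips of the lines move at unit speed, carry independent exponential clocks of rate $r_V$ or $r_H$, and stop on leaving the box. Process the events in chronological order. If there are infinitely many, the system *explodes*. Otherwise it produces a *drawing* $D$: a finite set of weighted segments, cut at the nodes.

New abscissae and ordinates come from Poisson points or exponential clocks. So, almost surely, parallel lines never overlap and no node or segment lies on a prescribed vertical or horizontal line.

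Let $P_{a,b}$ be the law of $D$ restricted to the event of no explosion. It is a sub-probability measure. Let $\widehat D$ be the image of $D$ under the half-turn $(x,y)\mapsto(a-x,b-y)$, and call a measure *invariant* if $D\mapsto\widehat D$ preserves it. In the terminology of [1], the PKS is **well defined** if $|P_{a,b}|=1$ for all $a,b>0$. It is **reversible** if moreover every $P_{a,b}$ is invariant.

Let $L(D)$ and $R(D)$ be the finite subsets of $(0,b)\times\mathbb R$ recording the heights and weights of the lines on the left and right sides of the box. Let $P^\xi_{a,b}$ be defined like $P_{a,b}$, but with the left input fixed to be $\xi$. If $\pi$ denotes the Poisson law of the left input, then $P_{a,b}=\int\pi(d\xi)P^\xi_{a,b}$.

Identify a drawing in the $2a\times b$ box with the pair $(D_1,D_2)$ of its left and right halves. Then
$$
P_{2a,b}(dD_1,dD_2)=P_{a,b}(dD_1)\,P_{a,b}^{R(D_1)}(dD_2).\tag{1}
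$$
Indeed, the Poisson points of the two halves are independent, and by lack of memory a line crossing the midline may be given a fresh clock. No line moves left. Hence the left half evolves on its own, and the right half is driven by its output. The whole run is finite exactly when both halves are. The analogous identity holds for the lower and upper halves of an $a\times 2b$ box.

### The theorem

Define the *node measure*, a σ-finite measure on types, by
$$
M(dS,dW;dN,dE)=(\delta_\varnothing+\nu_V)(dS)\,(\delta_\varnothing+\nu_H)(dW)\,k(S,W;dN,dE).
$$
Its mass, possibly infinite, is
$$
|M|=\lambda_0+|\nu_V||\nu_H|+\int r_V\,d\nu_V+\int r_H\,d\nu_H.\tag{2}
$$
Call a measure on types *symmetric* if it is preserved by $(S,W;N,E)\mapsto(N,E;S,W)$.

With $\eta=\nu_V*\nu_H$, the *balance conditions* are the following identities, the last three between measures:

- **(B1)** $\lambda_0=p_0\,\eta(\{0\})$;
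- **(B2)** $\lambda_V\nu_V=p_V\eta$ and $\lambda_H\nu_H=p_H\eta$;
- **(B3)** $\tau_V\nu_V=\tau_H\nu_H$;
- **(B4)** $\nu_V\otimes\nu_H=\int\eta(ds)\,\Phi_s$.

> **Theorem.** Let $\nu_V,\nu_H$ be any finite measures on $\mathbb R$. The PKS is well defined and reversible if and only if $M$ is symmetric. In particular, it is well defined and reversible under (B1)–(B4).

This contains Theorems 1 and 2 of [1]. There, $\nu_V,\nu_H$ have densities $g_V,g_H$ with respect to a measure $m$, which is Lebesgue measure or counting measure on $\mathbb Z$. So $\eta$ has density $h=g_V*g_H$. The hypotheses (L1)–(L5), respectively (D1)–(D5), translate as follows.

- The first says $\lambda_0=0$, respectively $\lambda_0=p_0h(0)$. This is (B1).
- The second and fourth say that $p_V=0$ where $g_V=0$ and that $\lambda_V=p_Vh/g_V$ elsewhere, and likewise for $H$. They give (B2).
- The third says $\tau_Vg_V=\tau_Hg_H$. This gives (B3).
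- The fifth gives $\eta(ds)F(s,dt)=g_V(s-t)g_H(t)\,m(ds)\,m(dt)$. The substitution $u=s-t$ turns this into (B4).

## 3. Three lemmas

**Lemma 1.** *Under (B1)–(B4), $M$ is symmetric.*

*Proof.* Expand the definition of $M$, using (B4) for the nodes with two incoming arms. Writing products as incoming $\otimes$ outgoing, we get
$$
\begin{aligned}
M={}&\lambda_0\,O\otimes\Phi_0+p_0\eta(\{0\})\,\Phi_0\otimes O\\
&+\int(\lambda_V\nu_V)(ds)\,V_s\otimes\Phi_s+\int(p_V\eta)(ds)\,\Phi_s\otimes V_s\\
&+\int(\lambda_H\nu_H)(ds)\,H_s\otimes\Phi_s+\int(p_H\eta)(ds)\,\Phi_s\otimes H_s\\
&+\int(\tau_V\nu_V)(ds)\,V_s\otimes H_s+\int(\tau_H\nu_H)(ds)\,H_s\otimes V_s\\
&+\int(p_\times\eta)(ds)\,\Phi_s\otimes\Phi_s .
\end{aligned}
$$
By (B1)–(B3), each row is symmetric. ∎

The next two lemmas assume no balance condition. Define the **defect** of a box by
$$
\Delta(a,b)=\inf\{\,1-|Q| : Q\text{ is an invariant measure and } 0\le Q\le P_{a,b}\,\}.
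$$
For any such $Q$ and any event $A$, we have $|P_{a,b}|\ge|Q|$ and
$$
P_{a,b}(A)\ge Q(A)=Q(\widehat A)\ge P_{a,b}(\widehat A)-(1-|Q|).
$$
The same holds with $A$ and $\widehat A$ exchanged. Therefore
$$
\Delta(a,b)=0\quad\Longrightarrow\quad P_{a,b}\text{ is an invariant probability measure.}\tag{3}
$$

**Lemma 2 (doubling).** *We have $\Delta(2a,b)\le2\Delta(a,b)$ and $\Delta(a,2b)\le2\Delta(a,b)$.*

*Proof.* We prove the first inequality; the second follows by exchanging the axes.

Let $Q\le P_{a,b}$ be invariant, and write $Q=\varphi P_{a,b}$ with $0\le\varphi\le1$. Put $K(\xi,dD)=\varphi(D)P_{a,b}^\xi(dD)$, so that $Q=\int\pi(d\xi)K(\xi,\cdot)$. Define
$$
Q'(dD_1,dD_2)=Q(dD_1)\,K(R(D_1),dD_2).
$$
By (1), $Q'\le P_{2a,b}$.

Let $\bar\xi$ be the image of $\xi$ under $y\mapsto b-y$. This reflection preserves $\pi$, and $R(\widehat D)=\overline{L(D)}$. For functions $f,g\ge0$, the invariance of $Q$ gives
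$$
\begin{aligned}
\int f(\widehat D_1)\,g(D_2)\,dQ'
&=\int f(\widehat D)\,Kg\big(R(D)\big)\,Q(dD)\\
&=\int f(D)\,Kg\big(\overline{L(D)}\big)\,Q(dD)
=\int Kf(\xi)\,Kg(\bar\xi)\,\pi(d\xi).
\end{aligned}\tag{4}
$$
The last expression is symmetric in $f$ and $g$. So under $Q'$ the pairs $(\widehat D_1,D_2)$ and $(D_2,\widehat D_1)$ have the same distribution. Rotating the first coordinate, so do $(D_1,D_2)$ and $(\widehat D_2,\widehat D_1)$. The latter pair is the half-turn of the whole drawing. Hence $Q'$ is invariant.

Now take $f=g=1$ in (4). The function $\kappa=K1$ takes values in $[0,1]$ and has $\pi$-mean $|Q|$. Thus
$$
1-|Q'|=\int\big(1-\kappa(\xi)\kappa(\bar\xi)\big)\,\pi(d\xi)
\le\int\big(2-\kappa(\xi)-\kappa(\bar\xi)\big)\,\pi(d\xi)=2(1-|Q|).
$$
Take the infimum over $Q$. ∎

**Lemma 3 (small boxes).** *Suppose that $|M|<\infty$, and let $M_0\le M$ be a symmetric measure. Then*
$$
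\limsup_{a,b\to0}\frac{\Delta(a,b)}{ab}\le|M|-|M_0|.
$$

*Proof.* We build an invariant measure below $P_{a,b}$ from two disjoint classes of drawings.

*Drawings without nodes.* Let $Q_0$ be the restriction of $P_{a,b}$ to these drawings. Each is a family of parallel lines crossing the box. Given an input consisting only of vertical lines, with weights $s_i$, the probability of having no node is $e^{-\lambda_0ab}\prod_ie^{-b\,r_V(s_i)}$. This does not depend on the positions of the lines, and the Poisson input is preserved by $x\mapsto a-x$. The same applies to horizontal lines. So $Q_0$ is invariant.

The run ends without any node unless one of the following occurs:

- there is a creation point;
- lines enter through both the bottom and the left sides;
- the first clock of some entering line rings before that line would leave the box.

A union bound and (2) give
$$
1-|Q_0|\le ab\lambda_0+ab|\nu_V||\nu_H|+a\!\int b\,r_V\,d\nu_V+b\!\int a\,r_H\,d\nu_H=ab|M|.\tag{5}
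$$

*Stars.* A *star* is a drawing that consists of one node and its arms, all reaching the boundary. It is specified by the position $(x,y)$ and the type of its node. We claim that the restriction of $P_{a,b}$ to stars is
$$
c\,\omega\;dx\,dy\,dM,\tag{6}
$$
where
$$
c=e^{-a|\nu_V|-b|\nu_H|-ab\lambda_0},\qquad
\omega=e^{-y\,r_V(S)-x\,r_H(W)-(b-y)\,r_V(N)-(a-x)\,r_H(E)} .
$$
A Poisson process of finite intensity $\Lambda$ is empty with probability $e^{-|\Lambda|}$. It consists of a single point, lying in $dz$, with probability $e^{-|\Lambda|}\Lambda(dz)$. We apply this according to the incoming arms.

- With no incoming arm, the only Poisson point is a creation. This contributes $c\,dx\,dy\,k(\varnothing,\varnothing;dN,dE)$.
- With a south arm only, the only Poisson point is its entry, which contributes $c\,dx\,\nu_V(dS)$. The first ring of its clock and the outcome contribute $e^{-y r_V(S)}dy\,k(S,\varnothing;dN,dE)$. The case of a west arm only is analogous.
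- With both arms, the only Poisson points are their entries, which contribute $c\,dx\,\nu_V(dS)\,dy\,\nu_H(dW)$. Reaching $(x,y)$ and the outcome of the meeting contribute $e^{-y r_V(S)-x r_H(W)}k(S,W;dN,dE)$.

In every case the outgoing arms then reach the boundary with probability $e^{-(b-y)r_V(N)-(a-x)r_H(E)}$. This proves (6), without using the finiteness of $|M|$.

The half-turn acts on stars by
$$
(x,y,S,W,N,E)\mapsto(a-x,\,b-y,\,N,E,S,W),
$$
which preserves $\omega$. So $Q_1=c\,\omega\,dx\,dy\,dM_0$ is an invariant measure on stars, and $Q_0+Q_1\le P_{a,b}$. Moreover,
$$
\frac{|Q_1|}{ab}\ge c\int e^{-b(r_V(S)+r_V(N))-a(r_H(W)+r_H(E))}\,dM_0\ \longrightarrow\ |M_0|\qquad(a,b\to0)
$$
by dominated convergence. By (5), $\Delta(a,b)\le ab|M|-|Q_1|$, and the lemma follows. ∎

## 4. Proof of the theorem

By Lemma 1, only the equivalence remains to be proved.

### Sufficiency

Lemma 2 gives $\Delta(a,b)\le4^j\Delta(2^{-j}a,2^{-j}b)$ for every $j\ge0$. Let $j\to\infty$ and apply Lemma 3. For any PKS with $|M|<\infty$, any symmetric $M_0\le M$, and all $a,b>0$, we obtain
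$$
\Delta(a,b)\le ab\,\big(|M|-|M_0|\big).\tag{7}
$$
If $M$ is symmetric and finite, take $M_0=M$. Then $\Delta=0$, and (3) finishes the proof.

Now let $M$ be symmetric and infinite. Only turns can be responsible for this. Indeed, every other node has two incoming arms or two outgoing arms. The first class has $M$-mass $|\nu_V||\nu_H|$, and by symmetry so does the second. So the restriction $M^*$ of $M$ to types other than turns is finite.

As in [1, §5.3], we discard the weights with large rates, but we need only do so on the boundary. Let
$$
G_n=\{s:\tau_V(s)+\tau_H(s)\le n\}\uparrow\mathbb R .
$$
Keep the same dynamics and replace $\nu_V,\nu_H$ by their restrictions to $G_n$. Denote the resulting objects by $P^{(n)}_{a,b}$, $M^{(n)}$ and $\Delta^{(n)}$.

The measure $M^{(n)}$ is the restriction of $M$ to types whose incoming weights lie in $G_n$. It is finite, with mass at most $|M^*|+n(|\nu_V|+|\nu_H|)$. Let $M_0^{(n)}\le M^{(n)}$ be the restriction of $M$ to types *all* of whose weights lie in $G_n$. This measure is symmetric. A turn does not change the weight, so
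$$
\varepsilon_n:=|M^{(n)}|-|M_0^{(n)}|\le M^*(\text{some arm has a weight outside }G_n)\longrightarrow0 .
$$
By (7), $\Delta^{(n)}(a,b)\le ab\,\varepsilon_n$.

In the original system, all entering weights lie in $G_n$ with probability
$$
\theta_n=e^{-a\nu_V(G_n^c)-b\nu_H(G_n^c)}\longrightarrow1 .
$$
Conditionally on this event, the inputs are independent Poisson processes with the restricted intensities. Hence $P_{a,b}\ge\theta_nP^{(n)}_{a,b}$, and
$$
1-\Delta(a,b)\ge\theta_n\big(1-\Delta^{(n)}(a,b)\big)\ge\theta_n(1-ab\,\varepsilon_n)\longrightarrow1 .
$$
Again $\Delta=0$, and (3) applies.

### Necessity

If $P_{a,b}$ is invariant, so is its restriction (6) to stars. Divide by the positive invariant function $c\,\omega$ and integrate out $(x,y)$. It follows that $ab\,M$ is symmetric. ∎

## 5. Remarks

**The general case announced in [1].** Conditions (B1)–(B4) are conditions (G1)–(G5) of [1, §3.3], written as identities between measures instead of with Radon–Nikodym derivatives. The theorem proves the announced statement in this reading. One cannot simply discard the singular parts of the measures. For example, take $\nu_V=\nu_H=\delta_1$, $p_V\equiv1$ and all rates zero. Then $\eta=\delta_2$ has derivative zero with respect to $\nu_V$, but lines merge and never split, so the system is not reversible.

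**Other meeting rules.** Kirchhoff's law at meetings was used only in Lemma 1. The equivalence in the theorem therefore holds, with the same proof, when the fourth row of $k$ is any probability kernel. This includes rules that depend on both incoming weights and not only on their sum, an extension proposed in [1, §8].
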